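\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{cor}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\newtheorem*{thmE}{Theorem E}

\newcommand{\Cal}[1]{\ensuremath{\mathcal{#1}}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\St}{\operatorname{St}}

\title{Tame relations that occur only in wild theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\varphi$ be a formula in an NIP structure and let $\gamma$ be a natural number. We show that some finite bipartite graph of girth greater than $\gamma$ is not an induced subgraph of the graph defined by $\varphi$, and that the same holds for some incidence graph of points and pseudolines. Thus there are set systems of VC-dimension two that cannot be embedded in any NIP expansion of the real field, or in any other NIP structure. In contrast, every class of graphs of slowly growing girth embeds in a stable structure. It follows that no NIP theory in a countable language contains all stable graphs.
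\end{abstract}

\maketitle

\section{Introduction}

A \textbf{bigraph} is a triple $G=(A,B,E)$ with $E\subseteq A\times B$. We call the elements of $A$ \textbf{points} and the elements of $B$ \textbf{lines}, and we view $G$ both as a bipartite graph and as a system of subsets of $A$. Let $\Cal M$ be a structure and let $\varphi(x;y)$ be a formula, where $x$ and $y$ are finite tuples of variables. We say that \textbf{$G$ embeds in $\varphi$} if there are tuples $(a_u)_{u\in A}$ and $(b_v)_{v\in B}$ from $\Cal M$ such that
\[
\Cal M\models\varphi(a_u;b_v) \hbox{ if and only if } (u,v)\in E.
\]
A class of finite bigraphs \textbf{embeds in $\Cal M$} if all its members embed in one and the same formula. The tuples need not range over a definable set, so this is much weaker than interpretability. It is the version for a single relation of Walsberg's trace definability \cite{Wal}. A class that embeds in an NIP structure has finite VC-dimension (see Laskowski \cite{Las-VC}). This paper is about the converse:
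\begin{center}
\emph{Is finite VC-dimension the only restriction on the relations that can be embedded in an NIP expansion of the real field?}
\end{center}

\noindent Hieronymi, Nell and Walsberg \cite[Theorem B]{HNW} proved that every NIP theory of cardinality at most continuum has a model interpretable in an NIP expansion of the real field, even in one with o-minimal open core. So the question does not change if we allow arbitrary NIP structures. They deduced that such expansions need not have distal expansions, and hence that the combinatorial theory of distal structures from \cite{CS-Reg} does not apply to them. One might suspect that nothing beyond finite VC-dimension remains. Indeed, uniform definability of types over finite sets and uniform honest definitions, first obtained for NIP theories \cite{CS-II,LS}, turned out to need only one NIP formula \cite{EK,BKS}. The Erd\H{o}s--Hajnal property, conjectured for graphs definable in NIP structures, was proved for all classes of finite VC-dimension \cite{NSS}. We show that there is nevertheless a further restriction, and that very sparse graphs already violate it.

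\begin{thmA}
Let $\Cal M$ be an NIP structure, let $\varphi(x;y)$ be a formula of VC-dimension $d$, and let $\gamma\in\N$. Then there is a finite bigraph $G$ such that
\begin{enumerate}
\item $G$ has no cycle of length at most $\gamma$,
\item every line of $G$ is adjacent to at most $d+1$ points,
\item $G$ does not embed in $\varphi$.
\end{enumerate}
\end{thmA}

\noindent In other words, a structure has the independence property as soon as the bigraphs of girth greater than some $\gamma$ embed in it. For $\gamma\geq 4$ these bigraphs have VC-dimension at most two, and their edge relation is even stable. As far as we know, this is the first class of finite VC-dimension shown not to embed in any NIP structure. Two is optimal, since the bigraphs of VC-dimension at most one embed in $(\R,<)$ (Proposition \ref{prop:vcone}). The bound in (2) is optimal as well: the formula $x=y_1\vee\dots\vee x=y_d$ has VC-dimension $d$, and every finite bigraph whose lines have at most $d$ points embeds in it.\newline

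\noindent For distal structures, the existence of a bigraph satisfying (1) and (3) follows from the strong Erd\H{o}s--Hajnal property \cite{CS-Reg}, which fails for expanders of large girth and degree. Our second example has this property. A \textbf{pseudoline arrangement} is a finite family of continuous functions $\R\to\R$ such that the graphs of any two meet in exactly one point and cross there. Together with a finite subset of $\R^2$ it determines two bigraphs. In the \textbf{incidence bigraph} a point is adjacent to the pseudolines it lies on. In the \textbf{half-plane bigraph} it is adjacent to the pseudolines it lies on or above.

\begin{thmB}
Let $\Cal M$ be an NIP structure and let $\varphi(x;y)$ be a formula. Then there are a pseudoline arrangement and a finite subset of $\R^2$ such that neither their incidence bigraph nor their half-plane bigraph embeds in $\varphi$.
\end{thmB}

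\noindent Pseudolines admit cuttings and satisfy the Szemer\'edi--Trotter bound \cite{CEGSW}, and cuttings imply the strong Erd\H{o}s--Hajnal property \cite[Section 2]{CS-One}. So a relation can have these hallmarks of distality and still not occur in any NIP structure. For semialgebraic $\varphi$, Theorem B follows by counting: compare Warren's bound on sign patterns \cite{War} with the number of ways to perturb a point-line configuration, as in Fox, Pach and Suk \cite{FPS}. For general o-minimal structures it appears to be new.\newline

\noindent Here is the idea of the proofs. To shatter $k$ tuples it is enough to realize $2^k$ disjoint stars, one for each subset of $\{1,\dots,k\}$, with their leaves on a common indiscernible sequence. We divide the leaves into $k$ classes, and drop the indiscernibility requirement for one class at a time. The price is that the graph is replaced by many copies of itself, glued along that class. NIP enters at each step through a new and longer existential formula. After $k$ steps no requirement is left. We obtain a finite graph whose embedding would force $\varphi$ to shatter $k$ tuples, and this graph can be drawn with pseudolines. To obtain large girth we also split the classes before gluing, and we show that this process terminates. The gluing is modeled on Tutte's construction of triangle-free graphs of large chromatic number \cite{Des}.\newline

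\noindent Theorem A should be compared with results in which the class itself is required to be NIP. For classes closed under subgraphs this is equivalent to being nowhere dense \cite{PZ,AA}, and for hereditary classes to monadic NIP \cite{BL}. In that setting the graphs of large girth are wild for a simple reason: they include subdivisions of arbitrary graphs. This argument says nothing about embeddings, because subdivisions embed in an infinite set without any structure. The ambient structure may contain additional vertices, and these spoil the formula that decodes the subdivision. We also mention a theorem of Mutchnik \cite[Theorem 4.14]{Mut} of a similar shape, which comes from the strict order hierarchy. It concerns directed graphs definable in NTP$_2$ theories and directed cycles, while a bigraph can be oriented without any directed cycle.\newline

\noindent Theorem A settles the embedding problem for all classes defined by finitely many forbidden subgraphs.

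\begin{thmC}
Let $\Cal F$ be a finite set of finite graphs, and let $\Cal C$ be the class of finite bigraphs that contain no member of $\Cal F$ as a (not necessarily induced) subgraph. The following are equivalent:
\begin{enumerate}
\item $\Cal C$ embeds in an NIP structure,
\item $\Cal C$ embeds in an NIP expansion of the real field,
\item $\Cal C$ embeds in an infinite set with equality only,
\item $\Cal F$ contains a forest.
\end{enumerate}
\end{thmC}

\noindent It is essential in Theorem A that $\gamma$ is fixed. We call a class of finite bigraphs \textbf{locally sparse} if there is $D\in\N$ with the following property: for every $m$, only finitely many members (up to isomorphism) have a subgraph with $n\leq m$ vertices and more than $Dn$ edges. Using the theory of sparse random graphs \cite{SS,BS,Las-SS} we prove the following.

\begin{thmD}
Every locally sparse class embeds in a stable structure, and hence in an NIP expansion of the real field with o-minimal open core.
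\end{thmD}

\noindent Let $f:\N\to\N$ be non-decreasing. By Theorems A and D, the class of finite bigraphs $G$ of girth greater than $f(|G|)$ embeds in an NIP structure if and only if $f$ is unbounded. Theorem D also shows that Theorem A cannot be proved by counting. For every $\varepsilon>0$ there is a stable structure in which at least $2^{n^{2-\varepsilon}}$ bigraphs with $n$ points and $n$ lines embed (Corollary \ref{cor:count}). This is far more than the number of such bigraphs without $4$-cycles.

\begin{thmE}
Let $\Cal M$ be an NIP structure in a countable language. Then there is a class of finite bigraphs that embeds in a stable structure, but not in $\Cal M$.
\end{thmE}

\noindent So the universality of NIP expansions of the real field found in \cite{HNW} cannot be achieved by a single expansion in a countable language, even if interpretations are weakened to embeddings. Countability matters here, because \cite[Theorem B]{HNW} applies to the disjoint union of all countable NIP theories.

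\subsection*{Open questions} We list some problems that our methods leave open.\newline

\noindent \textbf{1.} Is there a combinatorial description of the classes that embed in NIP structures? Proposition \ref{prop:glue} below yields a necessary condition, and Theorem D is a sufficient one.\newline

\noindent \textbf{2.} Suppose a class of bigraphs without $4$-cycles embeds in an NIP structure. Does it embed in a stable structure?\newline

\noindent \textbf{3.} By \cite[Theorem E]{HNW} there are NIP theories that no noiseless NIP expansion of $(\R,<,+,1)$ interprets. Does every class that embeds in an NIP structure nevertheless embed in such an expansion?\newline

\noindent \textbf{4.} Does Theorem A hold when $\Cal M$ is only NTP$_2$ and $\varphi$ is an NIP formula?

\subsection*{Notation} We write $[n]$ for $\{1,\dots,n\}$. Increasing means strictly increasing, and products of linear orders carry the lexicographic order. The girth of a graph is the length of its shortest cycle, and is infinite for a forest. We write $\dist(u,u')$ for the length of a shortest path from $u$ to $u'$, which is infinite if there is no path. Formulas may have parameters. The VC-dimension of $\varphi(x;y)$ is that of the family of sets defined by the formulas $\varphi(x;b)$. Our reference for NIP is Simon \cite{Simon}.

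\section{The gluing}\label{sec:gluing}

In this and the next two sections we fix an NIP structure $\Cal M$ and a formula $\varphi(x;y)$ of VC-dimension $d$, and we set $k:=d+1$. After adding constants we can assume that $\varphi$ has no parameters. That a given finite bigraph embeds in $\varphi$ is a first-order statement. We can therefore work in a monster model $\M$ of the theory of $\Cal M$.

\subsection{Free patterns} It is convenient to prescribe the truth value of $\varphi$ on some pairs only.

\begin{defn}
A \textbf{pattern} is a finite bigraph $H$ in which every edge is labeled $+$ or $-$. A \textbf{realization} of $H$ assigns a tuple $a_u\in\M^{|x|}$ to each point $u$ and a tuple $b_v\in\M^{|y|}$ to each line $v$ such that for every edge $(u,v)$
\[
\M\models\varphi(a_u;b_v) \hbox{ if and only if } (u,v) \hbox{ is labeled } +.
\]
\end{defn}

\noindent A realization need not be injective, and nothing is required of the pairs that are not edges. Let $H^+$ be the bigraph obtained from $H$ by deleting the edges labeled $-$. Every embedding of $H^+$ in $\varphi$ is a realization of $H$.

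\begin{defn}
A \textbf{rooted pattern} is a pattern $H$ together with
\begin{itemize}
\item a set $X$ of points of $H$, called \textbf{roots},
\item a non-empty finite linear order $I$ of \textbf{positions} and a map $\pi:X\to I$,
\item a finite set $C$ of \textbf{colors} and a map $\chi:X\to C$,
\end{itemize}
such that distinct roots of the same color have distinct positions.
\end{defn}

\noindent Let $H$ be a rooted pattern. We write $\theta_H((x_u)_{u\in X})$ for the existential formula saying that the given assignment of tuples to the roots extends to a realization of $H$. Let $J$ be a linear order and let $a=(a_{j,c})_{j\in J,c\in C}$ be an array of elements of $\M^{|x|}$. For an increasing map $s:I\to J$ we set
\[
a[s]:=\big(a_{s(\pi u),\chi u}\big)_{u\in X}.
\]
We denote by $S(I,N)$ the set of increasing maps $I\to[N]$, equipped with some fixed linear order.

\begin{defn}
A rooted pattern $H$ is \textbf{free} if for every $N\geq|I|$ there is an array $a=(a_{m,c})_{m\in[N],c\in C}$ such that $\M\models\theta_H(a[s])$ for all $s\in S(I,N)$.
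\end{defn}

\noindent A rooted pattern without colors has no roots, and it is free if and only if it has a realization. Compactness and Ramsey's theorem give the following in the usual way.

\begin{lem}\label{lem:indisc}
Let $H$ be free and let $J$ be an infinite linear order. Then there is an array $a=(a_{j,c})_{j\in J,c\in C}$ such that the sequence $\big((a_{j,c})_{c\in C}\big)_{j\in J}$ is indiscernible and $\M\models\theta_H(a[s])$ for every increasing $s:I\to J$.
\end{lem}

\noindent Our constructions start from the following rooted pattern $\St$. It has a line $v_\lambda$ for every $\lambda\subseteq[k]$, and a point $u_{\lambda,c}$ for every $\lambda\subseteq[k]$ and $c\in[k]$. The only neighbor of $u_{\lambda,c}$ is $v_\lambda$, and the edge between them is labeled $+$ if and only if $c\in\lambda$. The positions are the lines, in some linear order, and the set of colors is $[k]$. Every point $u_{\lambda,c}$ is a root, with position $v_\lambda$ and color $c$.

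\begin{lem}\label{lem:stars}
The rooted pattern $\St$ is not free.
\end{lem}
\begin{proof}
Suppose it is, and let $a$ be given by Lemma \ref{lem:indisc} for $J=\Q$. For each $\lambda\subseteq[k]$ there is $j\in\Q$ such that
\[
\M\models\exists y\ \Big(\bigwedge_{c\in\lambda}\varphi(a_{j,c};y)\wedge\bigwedge_{c\in[k]\setminus\lambda}\neg\varphi(a_{j,c};y)\Big).
\]
By indiscernibility we can take $j=0$ for every $\lambda$. Thus $\varphi$ shatters $a_{0,1},\dots,a_{0,k}$. This contradicts $k>d$.
\end{proof}

\subsection{Gluing along a color} Let $H$ be a rooted pattern, let $c\in C$, and set $Y:=\chi^{-1}(c)$. Let $N\geq|I|$, $n\geq1$ and $S:=S(I,N)$. We define a rooted pattern $H[c,N,n]$ as follows. Take disjoint copies $H_{i,s}$ of $H$ for $(i,s)\in[n]\times S$, and write $u_{i,s}$ for the copy of a vertex $u$ in $H_{i,s}$. Take new points $p_1,\dots,p_N$, which we call the \textbf{pool}, and
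\[
\hbox{identify } u_{i,s} \hbox{ with } p_{s(\pi u)} \hbox{ for all } u\in Y \hbox{ and } (i,s)\in[n]\times S.
\]
Since $s\circ\pi$ is injective on $Y$, each $H_{i,s}$ is still a copy of $H$. Every edge, and every vertex outside the pool, belongs to exactly one of these copies.\newline

\noindent The set of colors of $H[c,N,n]$ is $C\setminus\{c\}$. Its positions are the triples $(j,i,s)\in I\times[n]\times S$, ordered by the rule
\[
(j,i,s)<(j',i',s') \hbox{ if and only if } (s(j),i,s)<(s'(j'),i',s') \hbox{ in } [N]\times[n]\times S.
\]
Its roots are the points $u_{i,s}$ with $u\in X\setminus Y$. The root $u_{i,s}$ has color $\chi u$ and position $(\pi u,i,s)$. Note that the points of the pool are not roots.\newline

\noindent We use NIP in the following standard form.

\begin{fact}\label{fact:alt}\cite[Section 2.1]{Simon}
For every formula $\theta(z;w)$ there is $r\in\N$ such that for every indiscernible sequence $(e_q)_{q\in\Q}$ and every tuple $b$ from $\M$, the truth value of $\theta(e_q;b)$ changes at most $r$ times as $q$ increases.
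\end{fact}

\begin{prop}\label{prop:glue}
If $H[c,N,n]$ is free for all $N\geq|I|$ and $n\geq1$, then $H$ is free.
\end{prop}
\begin{proof}
Write $\theta_H$ as $\theta(z;w)$, where $z$ lists the variables of the roots in $X\setminus Y$ and $w$ lists those of the roots in $Y$. Let $r$ be given by Fact \ref{fact:alt}. Fix $N\geq|I|$, and set $S:=S(I,N)$, $n:=r|S|+1$ and $H^*:=H[c,N,n]$. Let $a$ be the array given by Lemma \ref{lem:indisc} for $H^*$ and $J:=[N]\times\Q$.\newline

\noindent Choose rational numbers $\varepsilon_s\in(0,1)$ that increase with $s\in S$. Then
\[
(j,i,s)\mapsto(s(j),i+\varepsilon_s)
\]
is an increasing map from the positions of $H^*$ to $J$. Hence there is a realization of $H^*$ that assigns $a_{(s(\pi u),i+\varepsilon_s),\chi u}$ to each root $u_{i,s}$. Let $b_m$ be the tuple it assigns to $p_m$. For $s\in S$ and $q\in\Q$ set
\[
e^s_q:=\big(a_{(s(\pi u),q),\chi u}\big)_{u\in X\setminus Y},\qquad b^s:=\big(b_{s(\pi u)}\big)_{u\in Y}.
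\]
Restricting the realization to $H_{i,s}$, we see that
\begin{equation}\label{eq:true}\tag{$*$}
\M\models\theta(e^s_{i+\varepsilon_s};b^s)\quad\hbox{for all } i\in[n] \hbox{ and } s\in S.
\end{equation}

\noindent Fix $s\in S$. If $q_1<\dots<q_l$, then the relative order of the elements $(m,q_h)$ of $J$, for $m\in[N]$ and $h\in[l]$, does not depend on the choice of $q_1,\dots,q_l$. Therefore $(e^s_q)_{q\in\Q}$ is indiscernible. If $\theta(e^s_i;b^s)$ fails for some $i\in[n]$, then by \eqref{eq:true} the truth value of $\theta(e^s_q;b^s)$ changes between $i$ and $i+\varepsilon_s$. So this happens for at most $r$ values of $i$.\newline

\noindent Since $n>r|S|$, there is a single $i\in[n]$ such that $\M\models\theta(e^s_i;b^s)$ for all $s\in S$. Define an array $a'$ on $[N]\times C$ by
\[
a'_{m,c}:=b_m,\qquad a'_{m,c'}:=a_{(m,i),c'}\ \hbox{ for } c'\neq c.
\]
For every $s\in S$ the tuple $a'[s]$ consists of $e^s_i$ and $b^s$. Thus $\M\models\theta_H(a'[s])$. As $N$ was arbitrary, $H$ is free.
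\end{proof}

\subsection{Splitting a color} Gluing creates short cycles when two roots of color $c$ are close to each other. Our second operation gives such roots different colors. Let $H,c,N$ and $S$ be as above. The rooted pattern $H\langle c,N\rangle$ is the disjoint union of copies $H_s$ of $H$ for $s\in S$. Its order of positions is $S\times I$, and its set of colors is $(C\setminus\{c\})\cup(\{c\}\times[N])$. For $u\in X$, the copy $u_s$ of $u$ in $H_s$ is a root with position $(s,\pi u)$ and color
\[
\chi'(u_s):=\begin{cases}\chi u,&\hbox{if }\chi u\neq c,\\ (c,s(\pi u)),&\hbox{if }\chi u=c.\end{cases}
\]
Observe that each copy $H_s$ contains at most one root of each new color $(c,m)$.

\begin{prop}\label{prop:split}
If $H\langle c,N\rangle$ is free for all $N\geq|I|$, then $H$ is free.
\end{prop}
\begin{proof}
Fix $N\geq|I|$, and let $a$ be given by Lemma \ref{lem:indisc} for $H\langle c,N\rangle$ and $J=\Q$. Let $t:S\times I\to\Q$ be increasing and let $s\in S$. By restricting a realization to $H_s$ we get that $\theta_H$ holds of $(a_{t(s,\pi u),\chi'(u_s)})_{u\in X}$. Both $j\mapsto t(s,j)$ and $s$ are increasing maps from $I$ to $\Q$. So by indiscernibility
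\[
\M\models\theta_H\Big(\big(a_{s(\pi u),\chi'(u_s)}\big)_{u\in X}\Big).
\]
For $m\in[N]$ set $a'_{m,c}:=a_{m,(c,m)}$, and $a'_{m,c'}:=a_{m,c'}$ for $c'\in C\setminus\{c\}$. The displayed tuple is $a'[s]$, and $a'$ does not depend on $s$. Thus $H$ is free.
\end{proof}

\section{Preservation of girth}

In this section we prove Theorem A. Increasing $\gamma$ only strengthens the statement, so we fix $\gamma\geq2$ that is a power of $2$. We call a pattern \textbf{thin} if its girth is greater than $\gamma$ and each of its lines has exactly $k$ neighbors. We will remove all colors from $\St$ by gluing and splitting, passing only through thin patterns. Each gluing multiplies the remaining roots and brings some of them close together, so we need an invariant to see that the process ends.

\begin{defn}
A \textbf{weighting} of a rooted pattern $H$ is a map $\sigma:C\to\{1,2,4,\dots,\gamma\}$ such that for all distinct roots $u,u'$
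\begin{itemize}
\item[(W1)] $\dist(u,u')\geq2\sigma(\chi u)$ if $\chi u=\chi u'$,
\item[(W2)] $\dist(u,u')\geq\min\{\sigma(\chi u),\sigma(\chi u')\}$.
\end{itemize}
The \textbf{profile} of $\sigma$ is the tuple $(n_1,n_2,n_4,\dots,n_\gamma)$, where $n_w$ is the number of colors of weight $w$.
\end{defn}

\noindent We compare profiles lexicographically, with $n_1$ the most significant entry. This is a well-order.

\begin{lem}\label{lem:splitthin}
Let $H$ be a thin rooted pattern with a weighting $\sigma$. Let $c$ be a color of maximal weight $w$, and suppose that $w<\gamma$. Then every $H\langle c,N\rangle$ is thin and has a weighting of smaller profile.
\end{lem}
\begin{proof}
A disjoint union of thin patterns is thin. Give the new colors $(c,m)$ weight $2w$, and keep the weights of the other colors. This decreases $n_w$ and leaves the earlier entries of the profile unchanged.\newline
Roots in different copies of $H$ have infinite distance, so it is enough to check (W1) and (W2) for distinct roots $u,u'$ in the same copy. If neither has a new color, nothing has changed. If both have new colors, then these colors are different, and $\dist(u,u')\geq2w$ by (W1) for $H$. This is (W2). If only $u$ has a new color, then the color of $u'$ has weight at most $w$. So the minimum in (W2) is the same as in $H$.
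\end{proof}

\begin{lem}\label{lem:gluethin}
Let $H$ be a thin rooted pattern with a weighting $\sigma$, and let $c$ be a color of weight $\gamma$. Then every $H[c,N,n]$ is thin and has a weighting of smaller profile.
\end{lem}
\begin{proof}
Each line of $H[c,N,n]$ lies in a single copy of $H$, and so has $k$ neighbors. Two edges that share a vertex outside the pool belong to the same copy. Hence a path with no interior vertex in the pool lies in a single copy, and so does a cycle with at most one vertex in the pool. Such a cycle has length greater than $\gamma$. Any other cycle contains a path between two distinct points of the pool with no interior vertex in the pool. This path is a copy of a path in $H$ between distinct roots of color $c$. By (W1) its length is at least $2\gamma$. Thus $H[c,N,n]$ is thin.\newline

\noindent We claim that the restriction of $\sigma$ to $C\setminus\{c\}$ is a weighting. Its profile is then smaller than that of $\sigma$. Consider a path between distinct roots $u_{i,s}$ and $u'_{i',s'}$. If it avoids the pool, then it is a copy of a path in $H$ between the distinct roots $u$ and $u'$, and the required bounds on its length hold. Suppose it meets the pool. Its initial segment up to the first point of the pool is a copy of a path in $H$ from $u$ to a root of color $c$. By (W2) this segment has length at least
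\[
\min\{\sigma(\chi u),\gamma\}=\sigma(\chi u).
\]
In the same way, the segment after the last point of the pool has length at least $\sigma(\chi u')$. So the path has length at least $\sigma(\chi u)+\sigma(\chi u')$. This gives both (W1) and (W2).
\end{proof}

\begin{proof}[Proof of Theorem A]
The rooted pattern $\St$ is thin. Distinct points have distance at least $2$, so the constant map $1$ is a weighting of $\St$. By Lemma \ref{lem:stars}, $\St$ is not free. We can therefore choose a thin rooted pattern $H$ that is not free and a weighting $\sigma$ of $H$, such that the profile of $\sigma$ is minimal among all such choices.\newline
Suppose $H$ has a color, and let $c$ be a color of maximal weight. If $\sigma(c)<\gamma$, then some $H\langle c,N\rangle$ is not free by Proposition \ref{prop:split}. By Lemma \ref{lem:splitthin} this contradicts minimality. If $\sigma(c)=\gamma$, then some $H[c,N,n]$ is not free by Proposition \ref{prop:glue}. By Lemma \ref{lem:gluethin} this again contradicts minimality.\newline
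Thus $H$ has no colors. Since it is not free, it has no realization. Hence $G:=H^+$ does not embed in $\varphi$. Because $H$ is thin, $G$ satisfies (1) and (2).
\end{proof}

\noindent Apart from the finiteness of $d$, we used NIP only for the formulas $\theta_H$. So the proof shows slightly more. If all bigraphs of girth greater than $\gamma$ embed in a formula $\varphi$ of an arbitrary structure, then some existentially quantified conjunction of instances of $\varphi$ and $\neg\varphi$ has the independence property.

\section{Proof of Theorem B}

Here we need only the gluing. We call a rooted pattern \textbf{aligned} if its positions are its lines, and for every line $v$ and every color $c$ there is a root of position $v$ and color $c$, whose only neighbor is $v$. The pattern $\St$ is aligned. If $H$ is aligned, then so is $H[c,N,n]$, once we identify the position $(v,i,s)$ with the line $v_{i,s}$.

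\begin{defn}
A \textbf{drawing} of an aligned pattern consists of a number $\ell>0$, a continuous function $f_v:[0,\ell]\to\R$ for each line $v$, and an element $P_u\in[0,\ell]\times\R$ for each point $u$ that is not a root, such that
\begin{itemize}
\item[(D1)] for $v\neq v'$ the function $f_v-f_{v'}$ has at most one zero, and any such zero lies in $(0,\ell)$ and is a change of sign,
\item[(D2)] $f_v(\ell)<f_{v'}(\ell)$ whenever $v<v'$ as positions,
\item[(D3)] for each edge $(u,v)$ such that $u$ is not a root, $P_u$ lies on the graph of $f_v$ if the label is $+$, and strictly below it if the label is $-$.
\end{itemize}
\end{defn}

\noindent All points of $\St$ are roots, so $\St$ has a drawing by constant functions.

\begin{lem}\label{lem:draw}
If an aligned pattern $H$ has a drawing, then so does every $H[c,N,n]$.
\end{lem}
\begin{proof}
Take a drawing of $H$ on $[0,\ell]$. Draw the copies $H_{i,s}$ as vertical translates of it that lie in disjoint horizontal strips, with $H_{i,s}$ \emph{above} $H_{i',s'}$ whenever $(i,s)<(i',s')$. Place $p_m$ at $(\ell+1,m)$.\newline
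We extend each function $f=f_{v_{i,s}}$ to $[0,\ell+2]$, affinely on $[\ell,\ell+1]$ and on $[\ell+1,\ell+2]$. Set $f(\ell+1):=s(v)$ if the edge between $v$ and its root of color $c$ is labeled $+$, and $f(\ell+1):=s(v)+\frac12$ otherwise. Choose the values at $\ell+2$ so that (D2) holds. The only neighbor of $v_{i,s}$ in the pool is $p_{s(v)}$, so (D3) holds.\newline

\noindent To check (D1), let $f$ and $g$ be the functions of distinct lines $v_{i,s}$ and $v'_{i',s'}$.\newline

\noindent \textbf{Case I:} $(i,s)=(i',s')$. We can assume $v<v'$, and hence $s(v)<s(v')$. Then $f<g$ at $\ell$, at $\ell+1$ and at $\ell+2$. So $f-g$ has no new zero.\newline

\noindent \textbf{Case II:} $(i,s)\neq(i',s')$ and $s(v)\neq s'(v')$. Then $f-g$ has no zero on $[0,\ell]$, and it has the same non-zero sign at $\ell+1$ and at $\ell+2$. So it has at most one zero. Such a zero lies in $(\ell,\ell+1)$ and is a change of sign.\newline

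\noindent \textbf{Case III:} $(i,s)\neq(i',s')$ and $s(v)=s'(v')$. We can assume $(i,s)<(i',s')$. Then $f-g$ is positive on $[0,\ell]$, and it is negative at $\ell+2$ by the definition of the order of positions. Whatever its value at $\ell+1$ is, $f-g$ has exactly one zero, and it changes sign there.
\end{proof}

\begin{proof}[Proof of Theorem B]
We start with $\St$, which is not free, and apply Proposition \ref{prop:glue} once for each of the $k$ colors. This produces an aligned pattern $H$ without colors that is not free, and so has no realization. By Lemma \ref{lem:draw}, $H$ has a drawing.\newline
We extend the drawing to a pseudoline arrangement. If some two graphs have not met, then the order of the graphs at the right end is not the reverse of their order at the left end. Hence two graphs that are consecutive at the right end have not met. We prolong the drawing so that just these two cross. After finitely many such steps any two graphs cross exactly once, and we extend all functions to $\R$ by constants.\newline
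Consider this arrangement together with the points $P_u$. By (D3), an edge of $H$ labeled $+$ is an edge of both the incidence bigraph and the half-plane bigraph, and an edge labeled $-$ is an edge of neither. An embedding of either bigraph in $\varphi$ would therefore give a realization of $H$.
\end{proof}

\section{Sparse graphs in stable structures}

We now turn to classes that do embed, and prove Theorems C, D and E. When we regard a bigraph as a graph, we take its sets of points and lines to be disjoint.

\begin{proof}[Proof of Theorem C]
It is clear that (3) implies (2) and that (2) implies (1). Suppose every member of $\Cal F$ has a cycle, and let $\gamma$ bound the number of vertices of these members. Then $\Cal C$ contains all finite bigraphs of girth greater than $\gamma$. So (1) implies (4) by Theorem A.\newline
Now suppose $\Cal F$ contains a forest with $r$ vertices. This forest can be found greedily in every non-empty graph of minimum degree at least $r$. Hence the vertices of any $G\in\Cal C$ can be ordered so that each has at most $r$ earlier neighbors. Represent a vertex $w$ by a tuple $(w,w_1,\dots,w_r)$ that lists its earlier neighbors and is padded with copies of $w$. This embeds $G$ in the formula $\bigvee_{i=1}^r(x_0=y_i\vee y_0=x_i)$.
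\end{proof}

\noindent The next statement rests on the known tree-like structure of set systems of VC-dimension one (see Ben-David \cite{BD}).

\begin{prop}\label{prop:vcone}
The class of finite bigraphs of VC-dimension at most one embeds in $(\R,<)$.
\end{prop}
\begin{proof}
Let $(A,B,E)$ be such a bigraph. We can assume there is some $v_0\in B$. For $u\in A$, let $B_u$ be the set of all $v\in B$ such that exactly one of $(u,v)$ and $(u,v_0)$ is in $E$. Note that $v_0\notin B_u$. Since no two points are shattered, any two of the sets $B_u$ are disjoint or nested. By induction we can order $B$ so that every $B_u$ is an interval. Thus the bigraph embeds in the formula $(x_1<y<x_2)\leftrightarrow(x_3=x_4)$.
\end{proof}

\subsection{Locally sparse classes} Fix an irrational $\alpha\in(0,1)$. For a finite graph $A$, let $\delta(A)$ be the number of vertices minus $\alpha$ times the number of edges. We identify sets of vertices with the subgraphs they induce. Let $K_\alpha$ be the class of finite graphs all of whose induced subgraphs have $\delta\geq0$. For an induced subgraph $A$ of $B$, we write $A\leq B$ if $\delta(A)\leq\delta(A')$ whenever $A\subseteq A'\subseteq B$. Let $T_\alpha$ be the theory of graphs with the following axiom schemata:
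\begin{itemize}
\item[(S1)] every finite induced subgraph is in $K_\alpha$,
\item[(S2)] for $A\leq B$ in $K_\alpha$, every embedding of $A$ as an induced subgraph extends to such an embedding of $B$.
\end{itemize}
The following combines the zero-one law of Shelah and Spencer \cite{SS}, the stability theorem in Baldwin and Shelah \cite{BS}, and the axiomatization of Laskowski \cite{Las-SS}.

\begin{fact}\label{fact:ss}
The theory $T_\alpha$ is complete and stable. Each of its sentences holds in the random graph $G(n,n^{-\alpha})$ with probability tending to $1$ as $n\to\infty$.
\end{fact}

\begin{lem}\label{lem:plant}
Let $G$ be a finite graph whose induced subgraphs with at most $m$ vertices have $\delta\geq0$. Let $\Sigma$ be a finite set of axioms of the form (S2). Then $G$ is an induced subgraph of a finite graph $G'$ that satisfies $\Sigma$, and whose induced subgraphs with at most $m$ vertices have $\delta\geq0$.
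\end{lem}
\begin{proof}
Let $W$ be the set of vertices of $G$, and let $\Gamma$ be the random graph $G(n,n^{-\alpha})$ on a set containing $W$. Let $G'$ be obtained from $\Gamma$ by replacing the edges inside $W$ with the edges of $G$. We show that $G'$ has the desired properties with probability tending to $1$.\newline

\noindent For a set $Z$ of vertices, let $e(Z)$ be the number of edges of $\Gamma$ that are contained in $Z$ but not in $W$. Given $h$ and $e$, the expected number of sets $Z$ with $|Z|\leq m$, $|Z\setminus W|=h$ and $e(Z)=e$ is $O(n^{h-\alpha e})$. This tends to $0$ when $\alpha e>h$. So with probability tending to $1$, every $Z$ with $|Z|\leq m$ satisfies, in $G'$,
\[
\delta(Z)=\delta(Z\cap W)+|Z\setminus W|-\alpha e(Z)\geq0.
\]

\noindent Now consider the axiom in $\Sigma$ given by $A\leq B$. By Fact \ref{fact:ss} we can assume that $\Gamma$ satisfies all instances of (S1) and (S2) for graphs with at most $|B|+|W|$ vertices. Suppose $A$ is an induced subgraph of $G'$. Let $A'\in K_\alpha$ be the graph induced by $\Gamma$ on $A\cup W$. Form $B'$ by adding to $A'$ the vertices of $B\setminus A$, as new vertices, together with the edges of $B$ that meet $B\setminus A$. Adding a set $Z\subseteq B\setminus A$ changes $\delta(A')$ by the same amount as it changes $\delta(A)$, and this amount is non-negative. So $A'\leq B'$. Adding $Z$ to a subset of $A'$ creates no more edges than adding it to $A'$, and hence $B'\in K_\alpha$. Thus $B'$ embeds in $\Gamma$ over $A'$. The images of the new vertices lie outside $W$, so they have the same neighbors in $\Gamma$ as in $G'$. This gives an embedding of $B$ in $G'$ over $A$.
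\end{proof}

\begin{lem}\label{lem:union}
Let $(G_j)_{j\in\N}$ be finite graphs such that every infinite model of their common theory is stable. Let $\Cal N$ be their disjoint union, expanded by the equivalence relation whose classes are the graphs $G_j$. Then $\Cal N$ is stable.
\end{lem}
\begin{proof}
We work in a large saturated model of the theory of $\Cal N$. Each equivalence class is a model of the common theory of the graphs $G_j$, and is either finite or saturated of full cardinality. There are no edges between different classes. So a permutation that maps each class isomorphically onto a class is an automorphism.\newline
Let $N$ be an elementary submodel of cardinality $\kappa:=2^{\aleph_0}$, and let $a$ be an element with class $K$. If $K$ meets $N$, then $\tp(a|N)$ is determined by $K$ and the type of $a$ over $K\cap N$ in the graph $K$, because every automorphism of $K$ extends by the identity. There are at most $\kappa$ such classes. Each contributes at most $\kappa$ types, since countable stable theories are $\kappa$-stable. If $K$ does not meet $N$, then $\tp(a|N)$ is determined by the theory of $(K,a)$. Indeed, two pointed classes with the same theory are isomorphic. If both are disjoint from $N$, then the isomorphism extends to an automorphism that fixes all other classes pointwise. Thus there are at most $\kappa$ types over $N$, and $\Cal N$ is stable.
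\end{proof}

\begin{proof}[Proof of Theorem D]
Let $\Cal C$ be locally sparse with constant $D\geq1$, and choose an irrational $\alpha\in(0,1/D)$. We can assume that $\Cal C$ is infinite, and we list its members as $(G_j)_{j\in\N}$ without repeating an isomorphism type. There are numbers $m_j\to\infty$ such that all induced subgraphs of $G_j$ with at most $m_j$ vertices have $\delta\geq0$. Apply Lemma \ref{lem:plant} to $G_j$, $m_j$ and the first $j$ axioms of the form (S2), and call the resulting finite graph $G'_j$. Each axiom of $T_\alpha$ holds in all but finitely many $G'_j$. Hence every infinite model of their common theory is a model of $T_\alpha$. By Fact \ref{fact:ss} and Lemma \ref{lem:union}, their disjoint union $\Cal N$ is stable. Every member of $\Cal C$ embeds in the edge relation of $\Cal N$.\newline
By \cite[Theorem B]{HNW}, some NIP expansion of the real field with o-minimal open core interprets a structure elementarily equivalent to $\Cal N$. Every member of $\Cal C$ embeds in the formula that interprets the edge relation.
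\end{proof}

\begin{cor}\label{cor:count}
Let $0<\varepsilon<1$. There is a class $\Cal C$ that embeds in a stable structure and contains, for all large $n$, at least $2^{n^{2-\varepsilon}}$ bigraphs with set of points $[n]$ and set of lines $[n]$.
\end{cor}
\begin{proof}
Choose each of the $n^2$ edges independently with probability $n^{-\varepsilon}$. For fixed $m$, the first moment method shows that with probability tending to $1$ no subgraph with $h\leq m$ vertices has more than $h/\varepsilon$ edges. The same is then true for some $m=m(n)$ that tends to infinity slowly enough. The bigraphs with this property form a locally sparse class $\Cal C$, to which Theorem D applies. With probability tending to $1$ the random bigraph lies in $\Cal C$ and has at least $n^{2-\varepsilon}/2$ edges. Each such bigraph has probability at most $n^{-\varepsilon n^{2-\varepsilon}/2}$, and the bound follows.
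\end{proof}

\begin{proof}[Proof of Theorem E]
Let $(\varphi_j(x_j;y_j))_{j\in\N}$ list the partitioned formulas without parameters in the language of $\Cal M$. By Theorem A there is a finite bigraph $G_j$ of girth greater than $j$ that does not embed in $\varphi_j$. Let $\Cal C:=\{G_j : j\in\N\}$. The parameters of a formula can be absorbed into its second tuple of variables, so $\Cal C$ does not embed in $\Cal M$. On the other hand, for $j\geq m$ every subgraph of $G_j$ with at most $m$ vertices is a forest. Thus $\Cal C$ is locally sparse, and it embeds in a stable structure by Theorem D.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AA} H. Adler and I. Adler. Interpreting nowhere dense graph classes as a classical notion of model theory. \emph{European J. Combin.}, 36:322--330, 2014.

\bibitem{BS} J. T. Baldwin and S. Shelah. Randomness and semigenericity. \emph{Trans. Amer. Math. Soc.}, 349:1359--1376, 1997.

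\bibitem{BKS} M. Bays, I. Kaplan, and P. Simon. Density of compressible types and some consequences. \emph{J. Eur. Math. Soc.}, 27:2751--2793, 2025.

\bibitem{BD} S. Ben-David. 2 notes on classes with Vapnik--Chervonenkis dimension 1. arXiv:1507.05307, 2015.

\bibitem{BL} S. Braunfeld and M. C. Laskowski. Existential characterizations of monadic NIP. arXiv:2209.05120, 2022.

\bibitem{CS-II} A. Chernikov and P. Simon. Externally definable sets and dependent pairs II. \emph{Trans. Amer. Math. Soc.}, 367:5217--5235, 2015.

\bibitem{CS-Reg} A. Chernikov and S. Starchenko. Regularity lemma for distal structures. \emph{J. Eur. Math. Soc.}, 20:2437--2466, 2018.

\bibitem{CS-One} A. Chernikov and S. Starchenko. Combinatorics in one-based and related structures. arXiv:2606.08740, 2026.

\bibitem{CEGSW} K. Clarkson, H. Edelsbrunner, L. Guibas, M. Sharir, and E. Welzl. Combinatorial complexity bounds for arrangements of curves and spheres. \emph{Discrete Comput. Geom.}, 5:99--160, 1990.

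\bibitem{Des} B. Descartes. Solution to advanced problem no.~4526. \emph{Amer. Math. Monthly}, 61:352, 1954.

\bibitem{EK} S. Eshel and I. Kaplan. On uniform definability of types over finite sets for NIP formulas. \emph{J. Math. Log.}, 21, 2021. arXiv:1904.10336.

\bibitem{FPS} J. Fox, J. Pach, and A. Suk. Enumeration of intersection graphs of $x$-monotone curves. In \emph{Graph Drawing and Network Visualization}, 2024.

\bibitem{HNW} P. Hieronymi, T. Nell, and E. Walsberg. Wild theories with o-minimal open core. \emph{Ann. Pure Appl. Logic}, 169:146--163, 2018. arXiv:1707.02062.

\bibitem{Las-VC} M. C. Laskowski. Vapnik--Chervonenkis classes of definable sets. \emph{J. London Math. Soc. (2)}, 45:377--384, 1992.

\bibitem{Las-SS} M. C. Laskowski. A simpler axiomatization of the Shelah--Spencer almost sure theories. \emph{Israel J. Math.}, 161:157--186, 2007.

\bibitem{LS} R. Livni and P. Simon. Honest compressions and their application to compression schemes. In \emph{Conference on Learning Theory}, 2013.

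\bibitem{Mut} S. Mutchnik. Some applications of the real strict order property hierarchy. arXiv:2606.28740, 2026.

\bibitem{NSS} T. Nguyen, A. Scott, and P. Seymour. Induced subgraph density. VI. Bounded VC-dimension. arXiv:2312.15572.

\bibitem{PZ} K.-P. Podewski and M. Ziegler. Stable graphs. \emph{Fund. Math.}, 100:101--107, 1978.

\bibitem{SS} S. Shelah and J. Spencer. Zero-one laws for sparse random graphs. \emph{J. Amer. Math. Soc.}, 1:97--115, 1988.

\bibitem{Simon} P. Simon. \emph{A guide to NIP theories}, volume 44 of \emph{Lecture Notes in Logic}. Cambridge University Press, 2015.

\bibitem{Wal} E. Walsberg. Trace definability I: preservation and characterizations. arXiv:2504.05566.

\bibitem{War} H. E. Warren. Lower bounds for approximation by nonlinear manifolds. \emph{Trans. Amer. Math. Soc.}, 133:167--178, 1968.

\end{thebibliography}

\end{document}
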